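\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}

\title{A Short Proof of the Revelation Principle\\ under Limited Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to the revelation principle of Doval and Skreta, a designer who commits one period at a time needs only mechanisms that take in type reports and return posterior beliefs. We prove it with a single construction. The players use public randomization to keep a \emph{shadow} copy of the original equilibrium, and every deviation from the new equilibrium is a deviation in the shadow. One argument covers countably many types, general allocations and output messages, mixed strategies, and finite or infinite horizons. One clause of the original statement has to be qualified: it asks outputs to equal beliefs even after reports that the designer considers impossible. We obtain this clause whenever the types concerned have best responses, which includes every finite-horizon game, and we show by example that it can fail otherwise.
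\end{abstract}

{\small\textsc{Keywords:} \emph{revelation principle, limited commitment, posterior beliefs, public randomization}\\
\textsc{JEL classification:} D82, D86}

\section{Introduction}

Under commitment, the revelation principle has a one-step proof. A direct mechanism plays the agent's equilibrium strategy on her behalf, so a lie gives her nothing she could not have had before. When the designer commits for only one period, this step appears insufficient. He chooses a new mechanism after every history, and his choice depends on what he has seen. A proof must therefore reproduce his information and his incentives, on and off the equilibrium path.

\citet[Theorem 1]{DS}, henceforth DS, found the form that the principle takes in this setting: inputs are type reports and outputs are the designer's posteriors.\footnote{We follow the hypotheses and numbering of the arXiv text of DS.} Their proof passes through a chain of equilibria. It purifies the designer's strategy (their Lemma D.1). It builds a second equilibrium in which the agent ignores her past messages (Proposition B.1). It then rewrites the mechanism and the continuation strategies at each history (Proposition B.2), and finally restricts the designer's choice set. The appendix of DS carries out the rewriting for finitely many types and finitely supported mechanisms. The first two steps and the general case are in a supplement.

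This paper restores the one-step logic. We attach to each history of the new game a history of the original game, its \emph{shadow}. The designer offers a mechanism that simulates one period of the original equilibrium, and the next public draw fills in whatever that mechanism did not announce. If he offers anything else, the offer is copied into the shadow. Each player's incentive constraints are then inherited from the original equilibrium in a few lines.

The construction needs no purification lemma, because the designer's next offer is one of the things that the public draw fills in. It builds no intermediate equilibria, because removing past messages becomes a statement about a one-person decision problem. It never revises a continuation strategy, so infinite horizons and general supports need no separate treatment.

We depart from the statement in DS at one point, and we have to. Their definition asks the designer to believe the output even when it comes from the report of a type that he has ruled out. Their proof achieves this by letting such a type choose her best imitation of the remaining types, which presumes that a best imitation exists. We prove the theorem under their hypotheses alone, with outputs equal to beliefs wherever Bayes' rule applies. We prove the stronger clause whenever best imitations exist. This is always so if the horizon is finite, or if there are finitely many types and the agent discounts. Without some such condition the stronger clause is false (Proposition~\ref{prop:ex}).

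\textbf{Related Literature:} The closest work is DS, whose proof is the only earlier one we know. The model and the theorem are theirs. So are three ideas that we reuse: averaging out the agent's past messages, factoring a mechanism through the posterior, and letting public randomization carry both the rest of the output and the designer's mixing. Our contribution is the construction that applies these ideas simultaneously, and the treatment of zero-probability types.

Proof by simulation is the method of \citet{M82,M86} and \citet{F86}. The averaging argument goes back to \citet{Kuhn} and, in dynamic programming, to \citet{Derman}. Labeling signals by posteriors goes back to \citet{B51}; see also \citet{KG}. \citet{BS01,BS07} obtain the first general revelation results under limited commitment, and \citet{YL} study a mediated model in which the information structure varies. \citet{SW} show how much revelation principles in multistage games depend on the treatment of zero-probability events.

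\textbf{Organization:} Section~\ref{sec:model} recalls the model. Section~\ref{sec:main} states the theorem and outlines its proof, and Section~\ref{sec:excluded} discusses zero-probability types. Section~\ref{sec:end} concludes. Appendix~\ref{app:def} fixes notation, Appendix~\ref{app:main} contains the construction, and Appendix~\ref{app:excluded} contains the remaining proofs.

\section{Model}\label{sec:model}

\textbf{Primitives:} A principal (he) faces an agent (she) for $T\le\infty$ periods. Her type $\theta$ is drawn once, from a prior $\mu_1$ on an at most countable Polish space $\Theta$. Each period yields an allocation in a Polish space $A$. Past allocations $a^{t-1}$ determine a measurable set $\mathcal A_t(a^{t-1})$ of feasible ones, which always contains the outside option $a^*$. The payoffs $W$ of the principal and $U$ of the agent are bounded Borel functions on $A^T\times\Theta$.

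\textbf{Mechanisms:} A collection $\mathcal I$ lists at most countable input sets $M_i$ and Polish output sets $S_i$, and it includes the pair $(\Theta,\Delta(\Theta))$. A mechanism is a map $\varphi:M_i\to\Delta(S_j\times A)$. As in DS, the set of all these mechanisms is taken to be Polish, so the collection is at most countable. A mechanism is feasible if every input yields a feasible allocation with probability one.

\textbf{Mechanism-selection games:} Each period of the game $G_{\mathcal I}$ opens with a public draw $\omega$, uniform on $[0,1]$. The principal offers a feasible mechanism $\varphi$. The agent either rejects it publicly, in which case the allocation is $a^*$, or privately sends an input $m$. In the latter case an output and an allocation are drawn from $\varphi(\cdot|m)$ and made public.

\textbf{Histories, strategies, and beliefs:} A public history $h$ lists all public events up to and including the current draw. The agent also knows $\theta$ and the \emph{record} $r$ of her past actions. An assessment $(\sigma_P,\sigma_A,\mu)$ consists of Borel behavioral strategies and Borel beliefs $\mu(h)$ about $(\theta,r)$. A type is \emph{live} at $h$ if $\mu(h)$ gives it positive probability, and \emph{excluded} otherwise. The agent's strategy is \emph{public} if it does not depend on $r$.

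\textbf{Equilibrium outcomes:} The solution concept is Perfect Bayesian equilibrium (PBE), spelled out in Appendix~\ref{app:def}. The outcome of a PBE is the law that it induces on $\Theta\times A^T$, and $\mathcal O^*_{\mathcal I}$ is the set of PBE outcomes of $G_{\mathcal I}$.

We return to the following example in Section~\ref{sec:excluded}.

\begin{ex}\label{ex}
Types $L$ and $H$ are equally likely, $T=\infty$, $A=\{0,1,2\}$, and $a^*=0$. All allocations are always feasible. Type $L$ always gets payoff $0$. Type $H$ gets $1-1/n$ if allocation $0$ first occurs in period $n$. If it never occurs, she gets $1$ if allocation $2$ occurs at least once, and $0$ otherwise. The principal gets $-1$ if $\theta=H$, $a_1=1$, and allocation $0$ never occurs. Otherwise he gets $0$.
\end{ex}

\subsection{Canonical mechanisms and assessments}

The \emph{canonical game} has $\mathcal I=\{(\Theta,\Delta(\Theta))\}$, and $\mathcal O^*$ is its set of PBE outcomes. A mechanism of this game is \emph{canonical} if it factors as
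\[
\varphi(dq,da|\theta)=\beta(dq|\theta)\,\alpha(da|q),
\]
so that the report affects the allocation only through the output $q\in\Delta(\Theta)$.

\begin{definition}\label{def:can}
An assessment is \emph{canonical} if the agent's strategy is public and, at every public history, each mechanism in the support of the principal's strategy has three properties:
\begin{enumerate}
\item It is canonical.
\item Live types participate, and every type reports truthfully if she participates.
\item After the report of any live type, with probability one the principal's next belief about $\theta$ equals the output $q$, whatever the next public draw.
\end{enumerate}
It is \emph{strictly canonical} if item 3 also holds after the reports of excluded types.
\end{definition}

Let $\mathcal O^C$ be the set of outcomes of canonical PBE of the canonical game. The two notions differ only on events to which the principal assigns probability zero when he makes his offer. Definition 2 of DS corresponds to the strict one.\footnote{DS prune the pairs $(s,a)$ that no input can produce. We keep them in the tree and do not require their labels to be literal. Equilibrium outcomes are the same, since play after such a pair can be copied from play after the mechanism that produces it surely.}

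\section{Revelation principle}\label{sec:main}

Say that $U$ is \emph{continuous at infinity} if the largest change in $U$ caused by altering allocations after period $n$ tends to zero as $n\to\infty$. Discounting implies this property.

\begin{theorem}[Revelation principle]\label{thm}
Fix a PBE of any mechanism-selection game $G_{\mathcal I}$.
\begin{enumerate}
\item[(a)] The canonical game has a canonical PBE with the same outcome, in which the principal's strategy is pure and all types accept his prescribed offers. Hence
\[
\bigcup_{\mathcal I}\mathcal O^*_{\mathcal I}=\mathcal O^*=\mathcal O^C.
\]
\item[(b)] It also has a strictly canonical PBE with the same outcome if every type has an optimal plan when confined to rejecting or imitating live types (Condition BR in Appendix~\ref{app:excluded}). This condition holds if $T<\infty$, and it holds if $\Theta$ is finite and $U$ is continuous at infinity.
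\end{enumerate}
\end{theorem}

The inclusions $\mathcal O^C\subseteq\mathcal O^*\subseteq\bigcup_{\mathcal I}\mathcal O^*_{\mathcal I}$ hold by definition, so the equalities follow from the first sentence of (a). We now outline its proof.

\textbf{States:} A \emph{state} is a public history of $G_{\mathcal I}$ together with the current offer. Once her record is averaged out, each type's equilibrium behavior defines a Markov chain on states. One step of this chain comprises her participation decision, her input, the output and allocation, the next public draw, and the principal's next offer.

\textbf{Simulating one step:} Given a report $\theta$, the new mechanism runs one step of $\theta$'s chain. It announces only the resulting belief $q$ and allocation $a$. By Bayes' rule, the likelihood ratios between live types depend on $q$ alone. Hence the law of $a$ given $q$ does not depend on the report, which makes the mechanism canonical. Nor does the law of the next state given $(q,a)$, so the public draw can sample that state without knowing the report.

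\textbf{Deviations:} A lie, a rejection, or an unexpected offer moves the state exactly as some behavior in $G_{\mathcal I}$ would have moved it. None of them is therefore profitable.

\section{Excluded types}\label{sec:excluded}

Bayes' rule says nothing about the chain of an excluded type, so the factorization may fail for her report. Part (a) uses spare outputs to deal with this. When some type is excluded, beliefs that give every type positive probability cannot arise as posteriors. The mechanism can use them as code words that announce the next state in full. The excluded type keeps her original prospects, but the principal's belief is the one in the announced state, not the code word.

Part (b) instead removes her option and lets her imitate a live type, as DS do. She then faces a smaller decision problem, and a smaller problem need not have a solution.

\begin{prop}\label{prop:ex}
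In Example~\ref{ex}, the outcome in which $L$ always receives $1$ and $H$ always receives $2$ belongs to $\mathcal O^*$. No strictly canonical PBE induces it.
\end{prop}

Once $a_1=1$, type $H$ is excluded. In the original equilibrium she can still obtain allocation $2$ while the principal remains sure of $L$. A strictly canonical PBE must tie the belief $\delta_L$ to allocation $1$. She is left wanting to reject as late as possible, and has no best response.

\section{Conclusions and Further Directions}\label{sec:end}

The revelation principle under limited commitment follows from simulating the original equilibrium, once the simulated step includes the principal's next offer. We have not determined whether strictly canonical equilibria always suffice when $\Theta$ and $T$ are both infinite and $U$ is continuous at infinity. There we have part (a), and part (b) subject to Condition BR. We have also not considered the extension of DS to a continuum of types, which uses a different solution concept.

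\appendix
\numberwithin{equation}{section}

\section{Collected definitions and notation}\label{app:def}

\textbf{States and transitions:} An \emph{action} $m$ of the agent is an input or the rejection $\emptyset$. The \emph{result} of a period is $z=(s,a)$, and $\varphi(\cdot|\emptyset)$ is the point mass at $(\emptyset,a^*)$. A \emph{state} is a pair $x=(h,\varphi)$. Its \emph{successors} are the states $x'=(x,z,\omega,\varphi')$, and $a(x')$ is the allocation in $z$. Given an assessment:
\begin{itemize}
\item $p_x\in\Delta(\Theta)$ is the marginal of $\mu(h)$. It does not depend on $\varphi$.
\item $x$ is \emph{prescribed} if $\varphi$ is in the support of $\sigma_P(h)$. This is a Borel condition, as one sees from a countable base of the space of mechanisms.
\item $N(\cdot|x,z)$ is the law of the successor when the result is $z$, the draw $\omega$ is uniform, and $\varphi'$ is chosen by $\sigma_P$.
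\item $K(\cdot|x,\xi)=\sum_m\xi(m)\int N(\cdot|x,z)\,\varphi(dz|m)$ is its law when the agent takes the mixed action $\xi$.
\end{itemize}
All maps are defined on the full product spaces of histories, and equilibrium conditions are imposed at the feasible ones. If $T<\infty$, we append a period $T+1$ with a public draw, a dummy offer, no choices, and Bayesian beliefs, so that period-$T$ states have successors.

\textbf{Perfect Bayesian equilibrium:} Let $w(x)$ be the principal's expected payoff at $x=(h,\varphi)$ when he believes $\mu(h)$ and play follows $(\sigma_P,\sigma_A)$. Let $V(\theta,x)$ be the supremum of the payoffs that type $\theta$ can get against $\sigma_P$ from $x$. It does not depend on her record, which affects neither payoffs nor $\sigma_P$. An assessment is a PBE if:
\begin{enumerate}
\item[(E1)] Every $\varphi$ in the support of $\sigma_P(h)$ is feasible and maximizes $w(h,\cdot)$ among feasible mechanisms.
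\item[(E2)] The strategy $\sigma_A$ earns $V(\theta,x)$ for every type $\theta$, state $x$, and record consistent with $x$.
\item[(E3)] The period-1 belief is $\mu_1$. At any $x=(h,\varphi)$, draw $(\theta,r)$ from $\mu(h)$, $m$ from $\sigma_A(\theta,r,x)$, and $z$ from $\varphi(\cdot|m)$. Then, for almost every $z$ and every $\omega$, $\mu(x,z,\omega)$ is the conditional law of $(\theta,r,m)$ given $z$.\footnote{The proofs are unchanged if ``every $\omega$'' is weakened to ``almost every $\omega$.''}
\end{enumerate}

\textbf{Measure theory:} We use three standard facts about standard Borel spaces $X,Y,Z$.
\begin{enumerate}
\item[(F1)] \emph{Conditioning.} A probability kernel from $X$ to $Y\times Z$ factors into Borel kernels as $\kappa_1(dy|x)\,\kappa_2(dz|x,y)$ \citep[Proposition 7.27]{BSh}.
\item[(F2)] \emph{Sampling.} Let $\kappa$ be a probability kernel from $X$ to $Y$, and let $B\subseteq X\times Y$ be Borel with $\kappa(B_x|x)=1$ for all $x$. There is a Borel $f:X\times[0,1]\to Y$ such that $f(x,\omega)$ has law $\kappa(\cdot|x)$ for uniform $\omega$, and lies in $B_x$ for every $\omega$.\footnote{\citet[Lemma 3.22]{Kal} gives an $f$ with the right law. By \citet{BRN}, a Borel set whose sections all have positive $\kappa$-measure contains the graph of a Borel function $g$. Replace $f(x,\omega)$ by $g(x)$ whenever it falls outside $B_x$.}
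\item[(F3)] \emph{Coding.} If $X$ and $Y$ are uncountable, they are Borel isomorphic \citep[Theorem 15.6]{Kec}.
\end{enumerate}

\section{Proof of Theorem \ref{thm}(a)}\label{app:main}

Fix a PBE $(\sigma_P,\sigma_A,\mu)$ of $G_{\mathcal I}$. The symbols $p,N,K,w,V$ refer to it throughout. We begin with two observations about the agent's decision problem.

\begin{lemma}\label{lem:avg}
Let $x_t,x_{t+1},\dots$ be random states, each a successor of the previous one, with $x_t$ fixed. Suppose that, conditional on some information that includes $x_n$ and a mixed action $\xi_n$, the state $x_{n+1}$ has law $K(\cdot|x_n,\xi_n)$. Then the states have the same joint law as when the agent plays $\mathbb E[\xi_n|x_n]$ at each $x_n$ against $\sigma_P$.
\end{lemma}

\begin{proof}
Since $K$ is linear in $\xi$, the law of $x_{n+1}$ given $x_n$ is $K(\cdot|x_n,\mathbb E[\xi_n|x_n])$. This determines the joint law, because $x_n$ contains all earlier states.
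\end{proof}

\begin{lemma}\label{lem:rho}
There is a public strategy $\rho(\theta,x)$ such that, against $\sigma_P$ and from every state $x$: (i) every type $\theta$ earns $V(\theta,x)$; (ii) if $\theta$ is live at $x$, the law of future states is the principal's equilibrium forecast conditional on $\theta$.
\end{lemma}

\begin{proof}
Fix $\theta$. We define a law $\lambda_x$ on the records consistent with $x$, by recursion on the period, and put
\[
\rho(\theta,x)=\sum_r\lambda_x(r)\,\sigma_A(\theta,r,x).
\]
In period 1 the record is empty. Given $\lambda_x$, draw $r$ from it, $m$ from $\sigma_A(\theta,r,x)$, and $x'$ from $K(\cdot|x,\delta_m)$. Let $\hat\lambda_{x'}$ be the conditional law of $(r,m)$ given $x'$, obtained from (F1) and adjusted on a null set so that it charges only consistent records. If $\theta$ is excluded at $x'$, let $\lambda_{x'}=\hat\lambda_{x'}$. If $\theta$ is live at $x'$, let $\lambda_{x'}$ be the principal's belief about the record conditional on $\theta$. When $\theta$ is live at $x$, (E3) implies that almost surely she is live at $x'$ and $\lambda_{x'}=\hat\lambda_{x'}$. So $\lambda$ departs from Bayesian updating only when she passes from excluded to live, which almost surely happens at most once.

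Now start at any $x$, draw a record from $\lambda_x$, and follow $\sigma_A$, with one exception: on passing from excluded to live, say at $y$, replace the record by a fresh draw from $\lambda_y$. By (E2), $\sigma_A$ earns $V(\theta,y)$ from every record, so the replacement leaves the expected payoff at $V(\theta,x)$. By induction, the record in use at each state $x_n$ has conditional law $\lambda_{x_n}$. By Lemma~\ref{lem:avg}, the states have the same law as under $\rho$, which proves (i). If $\theta$ is live at $x$, no replacement occurs and the process is the principal's forecast given $\theta$, which proves (ii).
\end{proof}

Write $P_\theta(\cdot|x)=K(\cdot|x,\rho(\theta,x))$ and $P(\cdot|x)=\sum_\theta p_x(\theta)P_\theta(\cdot|x)$. By (ii) and (E3), for every $\theta$,
\begin{equation}\label{eq:bayes}
p_x(\theta)\,P_\theta(dx'|x)=p_{x'}(\theta)\,P(dx'|x).
\end{equation}

\textbf{The mechanism:} Let $D$ be the set of beliefs that give every type positive probability. For each period, let $c$ be a Borel isomorphism from that period's states onto $D$. It exists by (F3), unless $|\Theta|=1$, in which case it is not needed. For a state $x$, define the mechanism $C(x)$ as follows. On report $\theta$, it draws $x'$ from $P_\theta(\cdot|x)$, allocates $a=a(x')$, and outputs
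\[
q=\begin{cases}p_{x'}&\text{if $\theta$ is live at $x$,}\\ c(x')&\text{if $\theta$ is excluded at $x$.}\end{cases}
\]
This mechanism is Borel in $x$, and it is feasible because the offer in $x$ is. Let $J_\theta$ be the law of $(q,a,x')$. We claim that there are kernels $\alpha$ and $R$, Borel also in $x$, such that for all $\theta$
\begin{equation}\label{eq:factor}
J_\theta(dq,da,dx')=\beta(dq|\theta)\,\alpha(da|q)\,R(dx'|x,q,a),
\end{equation}
where $\beta(\cdot|\theta)$ is the law of $q$. In particular, $C(x)$ is canonical.

To see this, apply (F1) twice to write $J=\sum_\theta p_x(\theta)J_\theta$ as $\nu(dq)\,\alpha(da|q)\,R(dx'|x,q,a)$. By \eqref{eq:bayes}, for every $\theta$,
\begin{equation}\label{eq:density}
p_x(\theta)\,J_\theta(dq,da,dx')=q(\theta)\,J(dq,da,dx').
\end{equation}
For live $\theta$, this is \eqref{eq:factor} with $\beta(dq|\theta)=q(\theta)\nu(dq)/p_x(\theta)$. If some type is excluded, \eqref{eq:density} for that type gives $\nu(D)=0$. We may then redefine $\alpha$ and $R$ for $q\in D$ as the point masses at $a(c^{-1}(q))$ and $c^{-1}(q)$. This gives \eqref{eq:factor} for the excluded types as well.

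We may also assume that $R(\cdot|x,q,a)$ is always carried by the prescribed successors of $x$ with allocation $a$. This can fail only on a Borel set that is null under every $J_\theta$. On that set, replace $R$ by $N(\cdot|x,(s_0,a))$, where $s_0$ is a fixed element of the relevant output set.

\textbf{The assessment:} We attach to each public history of the canonical game a prescribed state, its \emph{shadow}. The first public draw samples the first shadow from the equilibrium law of period-1 states. At a history with shadow $x=(h,\varphi)$, the principal believes $p_x$ and is to offer $C(x)$. The table gives the agent's strategy and the law from which the next public draw samples the next shadow.
\begin{center}
\begin{tabular}{llll}
\hline
Offer & Type $\theta$ is to & Result & Law of next shadow\\
\hline
$C(x)$ & accept and report $\theta$ & $(q,a)$ & $R(\cdot|x,q,a)$\\
 & & $z=(\emptyset,a^*)$ & $N(\cdot|x,z)$\\
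$\psi\ne C(x)$ & play $\rho(\theta,(h,\psi))$ & any $z$ & $N(\cdot|(h,\psi),z)$\\
\hline
\end{tabular}
\end{center}
The last row makes sense because $\mathcal I$ includes $(\Theta,\Delta(\Theta))$. Call $y=x$ the \emph{current state} after the offer $C(x)$, and $y=(h,\psi)$ after any other offer $\psi$.

By (F2), we can sample so that, for every value of the draw, each shadow is prescribed and the next shadow $x'$ is a successor of $y$ with the realized allocation. We can further ensure that $x'$ has result $z$ in the last two rows, and that $p_{x'}=q$ in the first row whenever $R$ gives this event probability one. A history and its shadow thus always have the same allocations, and hence the same feasible mechanisms. All these maps are Borel, and the agent's strategy is public.

The construction has the following property.
\begin{quote}
$(\star)$ Conditional on all past events and on the agent's current action, the next shadow has law $K(\cdot|y,\xi)$. Here $\xi=\rho(\theta',y)$ if she reports $\theta'$ to $C(x)$, and $\xi$ is the point mass at her action in all other cases.
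\end{quote}
For a report to $C(x)$, this is the marginal of \eqref{eq:factor} on $x'$. In the other cases it is the definition of $K$. In particular, when type $\theta$ and the principal follow their strategies, the current states form a Markov chain with kernel $P_\theta$.

\textbf{The agent does not deviate:} Take any history and offer, with current state $y$. By Lemma~\ref{lem:rho}(i), following her strategy gives type $\theta$ the payoff $V(\theta,y)$. By $(\star)$ and Lemma~\ref{lem:avg}, any other strategy yields the same law of states, and so of allocations, as some strategy in $G_{\mathcal I}$ started at $y$. It therefore gives her at most $V(\theta,y)$.

\textbf{The principal does not deviate:} By Lemma~\ref{lem:rho}(ii), an offer that leads to current state $y$ gives him $w(y)$. So at shadow $x=(h,\varphi)$ he gets $w(h,\varphi)$ from $C(x)$ and $w(h,\psi)$ from any other $\psi$. Since $x$ is prescribed, (E1) gives $w(h,\varphi)\ge w(h,\psi)$.

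\textbf{Beliefs are Bayesian and outputs are literal:} After the offer $C(x)$, \eqref{eq:density} says that the conditional law of $\theta$ given $(q,a)$ is $q$. For live $\theta$ we have $p_{x'}=q$ almost surely under $J_\theta$. Hence, for almost every $(q,a)$, the kernel $R$ gives this event probability one, and the next belief is $q$ for every draw. This is both Bayes' rule for $\theta$ and item 3 of Definition~\ref{def:can}. After another offer $\psi$, Lemma~\ref{lem:rho}(ii) shows that $(\theta,z)$ has the same law as at $(h,\psi)$ in $G_{\mathcal I}$. The beliefs copied from there are therefore Bayesian.

To complete the belief about $\theta$ to a belief about the agent's record in the canonical game, proceed recursively. Conditional on $\theta$, use the update of the previous belief given $\theta$ and the result, obtained from (F1), with any consistent record on null events. Then (E3) holds in full.

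\textbf{The outcome is unchanged:} The first shadow is independent of $\theta$ and has the equilibrium law of period-1 states. By Lemma~\ref{lem:rho}(ii), the type and the sequence of shadows have the same joint law as the type and the sequence of states in the original PBE. The shadows carry the realized allocations, so the outcomes coincide. \qed

\section{Proofs of Theorem \ref{thm}(b) and Proposition \ref{prop:ex}}\label{app:excluded}

\textbf{The restricted problem:} Consider the following decision problem for type $\theta$, with payoff $U(\cdot,\theta)$. A position is a state $y$, marked \emph{on} or \emph{off}. At an on position she chooses between $\xi=\delta_\emptyset$ and $\xi=\rho(\theta',y)$ for the types $\theta'$ that are live at $y$. An off position is a state whose offer has message sets $(\Theta,\Delta(\Theta))$, and there she chooses $\xi=\delta_m$ for any action $m$. The next state is drawn from $K(\cdot|y,\xi)$ and is marked on. The value of this problem is at most $V(\theta,y)$.

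\textbf{Condition BR:} For each type, some Borel rule that assigns a choice to each position is optimal, among all randomized policies, from every feasible position.

\begin{proof}[Proof of Theorem \ref{thm}(b)]
Assume Condition BR. Repeat the construction of Appendix~\ref{app:main} without code words. Instead, $C(x)$ treats the report of an excluded type as the live report that her rule selects at the on position $x$. If her rule rejects, it uses the first live type in a fixed enumeration. Every $J_\theta$ is now that of a live type, so \eqref{eq:factor} holds and outputs are literal after all reports. Live types behave as before. Excluded types follow their rules, treating unexpected offers as off positions, and report truthfully if they accept $C(x)$.

By \eqref{eq:bayes}, a live type who follows her strategy almost surely stays live. The arguments for the principal, the beliefs, and the outcome involve only such types, so they are unchanged. By $(\star)$ and Lemma~\ref{lem:avg}, every strategy of the agent is equivalent to a policy in the restricted problem. Her prescribed strategy follows an optimal rule until she is first live, say at $y$, and from then on earns the upper bound $V(\theta,y)$. It is therefore optimal. It remains to verify Condition BR in the cases claimed.

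Let $\Theta$ be finite and $U$ continuous at infinity, which is automatic if $T<\infty$. Each position has finitely many choices. For the payoff $U(a_1,\dots,a_n,a^*,a^*,\dots,\theta)$, backward induction gives a Borel value function. These functions converge uniformly to the value $v$, so $v$ is Borel and satisfies the Bellman equation. Select the first maximizing choice at each position. Under this rule $v$ is a bounded martingale, and by continuity at infinity it converges to the realized payoff. So the rule earns $v$.

Finally, let $T<\infty$ and let $\Theta$ be infinite. We show by backward induction that $V(\theta,y)=U(a^{t-1},a^*,\dots,a^*,\theta)$ at every period-$t$ state, so that always rejecting is optimal. This is trivial at $T+1$. Suppose it holds at $t+1$. If some feasible allocation $a$ in period $t$, followed by outside options, were strictly better for $\theta$ than $a^*$, consider the mechanism whose $n$th input yields $a$ with probability $1-1/n$ and $a^*$ otherwise. It is available because $\Theta$ is infinite, and $\theta$ would have no best response to it, contrary to (E2). So no feasible allocation is better than $a^*$, and the formula holds at $t$.
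\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Let $\varphi^*$ have a constant output, and allocate $1$ on report $L$ and $2$ on report $H$. Let $\varphi^0$ always allocate $0$. The principal offers $\varphi^*$ if all his past offers were $\varphi^*$, and $\varphi^0$ otherwise. While all offers have been $\varphi^*$, the agent accepts and reports truthfully. This is optimal: $L$ is indifferent, and $H$ either has her payoff fixed already or gets the maximum $1$. At any other state, allocation $0$ occurs by the next period whatever she does. Only her current action matters, and she picks the first optimal one of the three. Beliefs follow Bayes' rule, and a surprise under $\varphi^*$ makes the principal sure of $L$. At every history, then, allocation $0$ will occur, or $a_1\neq1$ for type $H$, or he is sure of $L$. So he expects $0$, the maximum of $W$. This is a PBE with the stated outcome.

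Suppose that a strictly canonical PBE has the same outcome. Then $a_1=1$ reveals $L$. So along $L$'s path, almost surely, she always participates, every allocation is $1$, and every output is $\delta_L$. Fix a period-2 history on that path from which this remains almost surely true, and consider type $H$ there. Imitating $L$ and rejecting in period $n$ gives her $1-1/n$, for every $n\ge2$. Her equilibrium payoff is thus $1$: almost surely she never receives $0$ and at some point receives $2$.

After the output $\delta_L$, the allocation is drawn from $\alpha(\cdot|\delta_L)$ whatever the report. By induction on the period, the law of $H$'s public history, restricted to the event that all outputs so far are $\delta_L$, is dominated by the law of $L$'s. On that event all allocations so far are therefore $1$. So $H$ almost surely produces some output $q\ne\delta_L$. The principal then believes $q$, with $q(H)>0$. Since $a_1=1$ and $H$'s public strategy almost surely never leads to allocation $0$, his payoff is $-q(H)<0$. Offering $\varphi^0$ gives him $0$, contrary to (E1).
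\end{proof}

\end{document}
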